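# Explicit separation bounds for sums of square roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbrand, Haeberle and Singer proved that a nonzero sum $\sum_{i\le n}x_i\sqrt{a_i}$ has absolute value at least $\gamma\,(n\|x\|_\infty)^{-2n}$, where $\gamma$ depends ineffectively on the radicands. The best general explicit bounds have exponent $2^{n-1}-1$. We prove that for almost all radicands $a_i\le A$, the explicit bound $A^{-5n/2}\|x\|_\infty^{-5n}$ holds for all nonzero $x$ simultaneously. For arbitrary radicands, we prove an explicit bound with exponent polynomial in $n$ outside one subspace of dimension less than $\varepsilon n$.

## 1. Introduction

For positive integers $a_1,\dots,a_n$ and $x\in\mathbb Z^n\setminus\{0\}$, put
$$E=E(x)=\sum_{i=1}^n x_i\sqrt{a_i},\qquad H=H(x)=\max_i|x_i|\sqrt{a_i}.$$
We call $H$ the *height*. Moving a square factor of $a_i$ into $x_i$ changes neither $E$ nor $H$. If the $a_i$ have distinct squarefree parts, then $E\ne0$ by Besicovitch's theorem [3]. It is open whether $\log(1/|E|)$ is always polynomially bounded in $n$ and $\log H$ (Problem 33 of the Open Problems Project).

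### Previous results

**Ineffective bounds.** Eisenbrand, Haeberle and Singer [7] proved
$$|E|\ge\gamma(a_1,\dots,a_n)\,(n\|x\|_\infty)^{-2n}.\tag{1}$$
Schmidt's theorem [12] gives the essentially optimal exponent $n-1+\varepsilon$. Neither proof gives a lower bound for the constant. Quantitative subspace theorems [9, 13] place the large exceptions in a bounded number of proper subspaces. The bound of Evertse and Ferretti [9] on this number exceeds $4^n$.

**Explicit bounds.** Burnikel, Fleischer, Mehlhorn and Schirra [4] proved
$$|E|\ge(nH)^{-(2^n-1)}.\tag{2}$$
Dubickas [6] lowered the exponent to $2^{n-1}-1$. The best general bound we know is due to Aymone, Figueredo, Iyer and Táfula [1]. For $n\ge8$, distinct squarefree parts and nonzero $x_i$, they prove
$$|E|>e^{(2^{n-1}-1)/n-1/2}\,(\sqrt n\,H)^{-(2^{n-1}-1)}.$$
Better explicit exponents are known for special radicands, such as those that generate a field of small degree, or those close enough together for Padé approximation (see [2]).

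### New results

The first theorem removes the unknown constant from (1) for almost all radicands, and keeps the exponent linear in $n$.

**Theorem 1.** *Fix $n\ge2$. As $A\to\infty$, all but $o(A^n)$ tuples $(a_1,\dots,a_n)\in\{1,\dots,A\}^n$ satisfy*
$$|E(x)|\ \ge\ H(x)^{-5n}\ \ge\ A^{-5n/2}\,\|x\|_\infty^{-5n}\qquad\text{for every }x\in\mathbb Z^n\setminus\{0\}.$$

By the pigeonhole principle, no exponent below $n-1$ is possible.

The second theorem applies to all radicands. For $1\le k\le n$ define
$$\kappa(n,k)=3\cdot10^4\,(n/k)^2\,(6\sqrt n)^{n/k}\,n\ln n .$$

**Theorem 2.** *Let $n\ge2$, let $a_1,\dots,a_n$ be distinct squarefree positive integers, and let $1\le k\le n$. The vectors $x\in\mathbb Z^n\setminus\{0\}$ with*
$$|E(x)|<(nH(x))^{-\kappa(n,k)}$$
*span a subspace of dimension less than $k$.*

Thus an explicit bound with exponent $O(n^{3/2}\log n)$ holds outside a single hyperplane. For fixed $0<\varepsilon\le1$, one with exponent $O_\varepsilon(n^{1+1/(2\varepsilon)}\log n)$ holds outside a subspace of dimension less than $\varepsilon n$.

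A subspace of dimension $d$ projects injectively onto some $d$ coordinates. So after deleting fewer than $\varepsilon n$ of the radicands, the latter bound holds for every sum formed from the others.

Theorem 2 yields a counterpart of Theorem 1 in which the failure probability is also explicit. Put
$$k_n=\lceil n\ln n\rceil,\qquad K_n=3\cdot10^8\,n^{3/2}(\ln n)^{5/2}.$$

**Theorem 3.** *Let $n\ge2$.*

*(a) Fix $m\le n$ and distinct squarefree $a_1,\dots,a_{m-1}$. There are fewer than $k_n$ squarefree integers $a_m\notin\{a_1,\dots,a_{m-1}\}$ for which some $x\in\mathbb Z^m$ with $x_m\neq0$ satisfies $|E|<(nH)^{-K_n}$.*

*(b) Draw $a_1,\dots,a_n$ independently, each uniformly from its own interval of $M$ consecutive positive integers. With probability at least $1-2nk_n/\sqrt M$, every $x\in\mathbb Z^n\setminus\{0\}$ satisfies $|E|\ge(nH)^{-K_n}$.*

For example, perturb arbitrary radicands by independent random integers between $1$ and $n^5$. With probability $1-o(1)$, numerical evaluation then decides the sign of $E(x)$ in polynomial time for every $x$, even if $x$ is chosen after the radicands.

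The proof of Theorem 1 also gives a strengthening of (1) with no exceptions, in which the dependence on one radicand is explicit. This by-product uses the standard method of [5, 10].

**Theorem 4.** *For distinct squarefree $a_1,\dots,a_n$ and all $x\neq0$, we have $|E|\ge\gamma H^{-2n}$, where $\gamma>0$ depends only on $a_1,\dots,a_{n-1}$.*

These results do not settle the worst case of Problem 33. The proofs do not identify the exceptional tuples or the exceptional subspace, and the constant in Theorem 4 is ineffective.

Sections 2–4 prove Theorems 2 and 3 without the subspace theorem. Sections 5 and 6 prove Theorems 4 and 1. Throughout, $\mathbb N=\{0,1,2,\dots\}$.

## 2. A weighted zero estimate

Fix positive integer weights $h=(h_1,\dots,h_k)$. The monomial $z^\nu$ has weight $h\cdot\nu$. The *weighted degree* of $P\in\mathbb C[z_1,\dots,z_k]$ is the largest weight of a monomial occurring in it. Write $\partial_\tau=\frac1{\tau!}\frac{\partial^{|\tau|}}{\partial z^\tau}$ and
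$$\operatorname{ord}_uP=\min\{h\cdot\tau:\ \partial_\tau P(u)\ne0\}.$$
The following lemma is a zero estimate in the style of Philippon [11]. The important feature is that its conclusion does not involve the weights.

**Lemma 5.** *Let $v_1,\dots,v_k$ be a basis of $\mathbb C^k$, and put*
$$\Sigma(t)=\Big\{\sum_i m_iv_i:\ m_i\in\mathbb Z,\ 0\le m_i\le t\Big\}.$$
*Let $q\ge1$ be an integer and let $\delta>0$. Suppose that $P\ne0$ has weighted degree at most $\Delta$, and that $\operatorname{ord}_uP>k\delta$ for all $u\in\Sigma(kq)$. Then $(q+1)\delta\le k\Delta$.*

*Proof.* For $0\le r\le k$, let $\mathcal F_r$ consist of the polynomials $(\partial_\tau P)(z+u)$ with $h\cdot\tau\le r\delta$ and $u\in\Sigma(rq)$. Let $Z_r$ be their common zero set. Then
$$\mathbb C^k\ne Z_0\supseteq Z_1\supseteq\dots\supseteq Z_k\ni0 .$$
Hence $\dim Z_r=\dim Z_{r+1}=k-c$ for some $r<k$ and some $1\le c\le k$. Let $V$ be an irreducible component of $Z_{r+1}$ of dimension $k-c$. By the definition of $Z_{r+1}$, each member of $\mathcal F_r$ has order greater than $\delta$ at every point of $V+u$, for every $u\in\Sigma(q)$.

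The stabilizer $\{w:V+w=V\}$ is an algebraic subgroup of $\mathbb C^k$. It is therefore a linear subspace, and its dimension is at most $k-c$. Some $c$ of the $v_i$ are independent modulo this subspace. So there are at least $(q+1)^c$ distinct translates $V+u$ with $u\in\Sigma(q)$.

Renumber the coordinates so that $z_{c+1},\dots,z_k$ are algebraically independent on $V$, and fix generic values for them. The resulting slice $\mathbb C^c$ meets $Z_r$ in a finite set. It meets each of the translates. It misses their pairwise intersections, which have dimension less than $k-c$. Thus the restrictions of the members of $\mathcal F_r$ have finitely many common zeros, and at $(q+1)^c$ or more of these they all have order greater than $\delta$. The same is true of $c$ generic linear combinations $F_1,\dots,F_c$ of the restrictions.

At each of these $(q+1)^c$ points, the local algebra of $(F_1,\dots,F_c)$ has dimension at least
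$$\#\Big\{\nu\in\mathbb N^c:\sum_{j\le c}h_j\nu_j\le\delta\Big\}\ \ge\ \frac{\delta^c}{c!\,h_1\cdots h_c}.$$
Substitute $z_j=\zeta_j+w_j^{h_j}$, where $\zeta_j$ is not the $j$th coordinate of any common zero. Each common zero has $h_1\cdots h_c$ preimages, and the substitution is a local isomorphism at each of them. The new polynomials have ordinary degree at most $\Delta$. Bézout's theorem gives
$$(q+1)^c\,\delta^c/c!\le\Delta^c.$$
The lemma follows because $c!\le k^c$. ∎

## 3. Proof of Theorem 2

The idea is as follows. Given $k$ very small sums, we construct a polynomial that vanishes to high order on the image of a small ball in $\mathbb Z^n$. At each real embedding there is a sign vector along which this image barely moves. We use these directions to propagate the vanishing to a much larger ball, which contradicts Lemma 5. As in Roth's method, the variables are weighted by logarithmic heights.

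Write $\kappa=\kappa(n,k)$. Suppose that $x^{(1)},\dots,x^{(k)}$ are linearly independent, and that their sums $E_j$ and heights $H_j$ satisfy $|E_j|<(nH_j)^{-\kappa}$. Use the weights $h_j=\lceil\log_2(nH_j)\rceil$. Since $nH_j\ge2$,
$$nH_j\le2^{h_j},\qquad |E_j|\le2^{-\kappa h_j/2}.\tag{3}$$
Let $T$ be a sufficiently large integer, and put
$$\theta=n/k,\quad D=3(6\sqrt n)^\theta,\quad R=n^{10\theta},\quad \Delta=DT,\quad Y=2^{11\theta\Delta}.$$
With $\|\cdot\|$ the Euclidean norm, let
$$S=\{m\in\mathbb Z^n:\|m\|\le n\},\qquad \mathcal B=\{m\in\mathbb Z^n:\|m\|\le R\}.$$
Define $\phi:\mathbb Z^n\to\mathbb R^k$ by
$$\phi_j(m)=\sum_{i=1}^n m_i\,x_i^{(j)}\sqrt{a_i}.$$

Let $G$ be the Galois group of $\mathbb Q(\sqrt{a_1},\dots,\sqrt{a_n})$ over $\mathbb Q$. For $\sigma\in G$, define $s_\sigma\in\{\pm1\}^n$ by $\sigma\sqrt{a_i}=s_{\sigma,i}\sqrt{a_i}$. The sets $\phi(S)$ and $\phi(\mathcal B)$ are $G$-stable, and
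$$\sigma\phi(s_\sigma)=\mathbf E:=(E_1,\dots,E_k).\tag{4}$$

For $m\in\mathcal B$, both $1+|\phi_j(m)|$ and $1+R$ are at most
$$1+\sqrt n\,H_jR\le nH_jR\le2^{11\theta h_j}.\tag{5}$$
Let $\|P\|_1$ denote the sum of the absolute values of the coefficients of $P$. By (5), every $P$ of weighted degree at most $\Delta$ satisfies
$$\sum_\tau|\partial_\tau P(\phi(m))|\le Y\|P\|_1\qquad(m\in\mathcal B).\tag{6}$$

### Step 1: the auxiliary polynomial

Comparison with a Gaussian gives
$$|S|\le e^{n/2}\Big(\sum_{t\in\mathbb Z}e^{-t^2/(2n)}\Big)^n\le\big(e^{1/2}(1+\sqrt{2\pi n})\big)^n\le(6\sqrt n)^n.$$
Hence $D^k\ge3|S|$.

Let $U$ be the number of monomials of weight at most $\Delta$. Let $U'$ be the number of pairs $(m,\tau)$ with $m\in S$ and $h\cdot\tau\le T$. The number of monomials of weight at most $t$ is asymptotic to $t^k/(k!\,h_1\cdots h_k)$. So for large $T$ we have $U\ge2U'$ and $U^2\le Y$.

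For each of the $U'$ pairs, $\partial_\tau P(\phi(m))$ is a real linear form in the $U$ coefficients of $P$. By (6), the coefficients of this form are at most $Y$ in absolute value. Let the coefficients of $P$ range over $\{0,\dots,B\}$, where $B=\lfloor UY\rfloor$. The values of each form are then covered by at most $BUY+1<(B+1)^2$ half-open unit intervals.

Since $U\ge2U'$, two choices of $P$ fall in the same interval for every form. Their difference is a nonzero $P\in\mathbb Z[z]$ with $\|P\|_1\le U^2Y\le Y^2$, for which all $U'$ values have absolute value less than $1$.

These values are algebraic integers, and they form a $G$-stable set. Their norms are therefore integers of absolute value less than $1$, so the values vanish. Writing $f(m)=\operatorname{ord}_{\phi(m)}P$, we obtain
$$f(m)>T\quad(m\in S),\qquad \sum_\tau|\partial_\tau P(\phi(m))|\le Y^3\quad(m\in\mathcal B).\tag{7}$$

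### Step 2: an inequality for the orders

Fix $m\in\mathcal B\setminus S$. For $\sigma\in G$, let $t_\sigma$ be an integer nearest to $\langle m,s_\sigma\rangle/n$, and put
$$m_\sigma=m-t_\sigma s_\sigma .$$
Then $|t_\sigma|\le R$. Also $m_\sigma\in\mathcal B$, because $t_\sigma$ minimizes $\|m-ts_\sigma\|$ over $t\in\mathbb Z$. We claim that
$$\operatorname*{avg}_{\sigma\in G}f(m_\sigma)-f(m)\le\frac{88\,\theta\Delta}{\kappa}.\tag{8}$$

Choose $\tau$ with $h\cdot\tau=f(m)$ and $\alpha:=\partial_\tau P(\phi(m))\ne0$. For a given $\sigma$, expand
$$P(\sigma\phi(m_\sigma)+w)=\sum_\nu c_\nu w^\nu .$$
Since $P$ has rational coefficients, $c_\nu=0$ unless $f(m_\sigma)\le h\cdot\nu\le\Delta$. By (7), $\sum|c_\nu|\le Y^3$.

By (4), $\sigma\phi(m)=\sigma\phi(m_\sigma)+t_\sigma\mathbf E$. Therefore
$$\sigma\alpha=\sum_{\nu\ge\tau}c_\nu\binom\nu\tau\,t_\sigma^{|\nu-\tau|}\,\mathbf E^{\nu-\tau}.$$
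In every term with $c_\nu\neq0$, inequalities (5) and (3) give
$$\binom\nu\tau|t_\sigma|^{|\nu-\tau|}\le(1+R)^{|\nu|}\le Y,\qquad |\mathbf E^{\nu-\tau}|\le2^{-\kappa(f(m_\sigma)-f(m))/2}.$$
Hence
$$\log_2|\sigma\alpha|\le44\,\theta\Delta-\frac\kappa2\big(f(m_\sigma)-f(m)\big).$$
The average of the left side over $G$ is nonnegative, because $\alpha$ is a nonzero algebraic integer. This proves (8).

### Step 3: a minimum principle

The characters $\sigma\mapsto s_{\sigma,i}$ are distinct, because $a_ia_j$ is not a square for $i\ne j$. By orthogonality, $\operatorname{avg}_\sigma\langle m,s_\sigma\rangle^2=\|m\|^2$. Moreover,
$$\|m_\sigma\|^2\le\|m\|^2-\frac{\langle m,s_\sigma\rangle^2}{n}+\frac n4 .$$
Put $\Phi(m)=\ln(1+\|m\|^2/n^2)$. Using $\ln u\le u-1$ and $\|m\|>n$, we get
$$\operatorname*{avg}_\sigma\Phi(m_\sigma)-\Phi(m)\le-\frac{\|m\|^2/n-n/4}{n^2+\|m\|^2}\le-\frac3{8n}.\tag{9}$$

Let $\lambda=T/(40\,\theta\ln n)$. Since $\kappa>28160\,\theta^2(6\sqrt n)^\theta n\ln n$, we have
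$$\frac{88\,\theta\Delta}{\kappa}<\frac{3\lambda}{8n}.$$
By (8) and (9), for each $m\in\mathcal B\setminus S$ the function $f+\lambda\Phi$ is strictly smaller at some $m_\sigma$ than at $m$. Its minimum on the finite set $\mathcal B$ is therefore attained in $S$, and exceeds $T$ by (7).

On $\mathcal B$ we have $0\le\lambda\Phi\le2\lambda\ln R=T/2$. It follows that
$$f(m)>T/2\qquad(m\in\mathcal B).\tag{10}$$

### Step 4: the contradiction

The matrix of $\phi$ has rank $k$. So the images of some $k$ standard basis vectors form a basis $v_1,\dots,v_k$ of $\mathbb C^k$. Let $q=\lfloor2k^2D\rfloor$. Then
$$k^{3/2}q\le6n^{7/2}(6\sqrt n)^\theta\le(36n^4)^\theta\le R,$$
so $\Sigma(kq)\subseteq\phi(\mathcal B)$. By (10), Lemma 5 applies with $\delta=T/(2k)$. It gives $q+1\le2k^2D$, contrary to the choice of $q$. ∎

## 4. Proof of Theorem 3

**(a)** Put $k=k_n$ and $N=n+k$. For $n\ge2$ we have
$$n\le k,\qquad N\le\min(n^2,\,3n\ln n),\qquad (6\sqrt N)^{n/k}\le(6n)^{n/k}\le6e.$$
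Therefore
$$2\kappa(N,k)\le2\cdot3\cdot10^4\cdot4\cdot36e\cdot(3n\ln n)^{3/2}\cdot2\ln n\le K_n .$$

Suppose there were $k$ exceptional values of $a_m$. List them together with $a_1,\dots,a_{m-1}$, and pad the list to $N$ distinct squarefree integers. The $k$ exceptional sums give $k$ vectors in $\mathbb Z^N$. These are linearly independent, since each uses a radicand that the others do not use. Each satisfies
$$|E|<(nH)^{-2\kappa(N,k)}\le(NH)^{-\kappa(N,k)}.$$
This contradicts Theorem 2.

**(b)** If $r$ integers in an interval of $M$ consecutive positive integers have the same squarefree part, then the largest and smallest of them differ by at least $r^2-1$. Hence $r\le\sqrt M$.

Reveal $a_1,a_2,\dots$ in order. At step $m$, require the squarefree part of $a_m$ to avoid the earlier squarefree parts, and also the exceptional values that (a) attaches to them. This excludes at most $2k_n$ values, so the step fails with probability at most $2k_n/\sqrt M$.

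If no step fails, then for any $x\neq0$ we apply (a) at the last index $m$ with $x_m\ne0$. ∎

## 5. Exceptional sums occur at boundedly many scales

We use Schmidt's quantitative subspace theorem [13] in the following weak form.

> **Quantitative subspace theorem.** Given $N,d\ge1$ and $0<\delta<1$, there is $C_0=C_0(N,d,\delta)$ with the following property. Let $L_1,\dots,L_N$ be linearly independent linear forms in $N$ variables. Suppose that their coefficients lie in a real number field of degree at most $d$ and have absolute multiplicative Weil height at most $B$, where $B\ge2$. Then the $y\in\mathbb Z^N$ with
> $$\|y\|_\infty\ge B^{C_0},\qquad |L_1(y)\cdots L_N(y)|\le\|y\|_\infty^{-\delta}$$
> lie in at most $C_0$ proper subspaces of $\mathbb Q^N$.

The usual statement has a factor $|\det(L_1,\dots,L_N)|$ on the right. By Liouville's inequality this factor is at least $B^{-O_{N,d}(1)}$, so it is absorbed by halving $\delta$ and enlarging $C_0$. For $N=1$ and large $C_0$ there are no solutions.

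**Proposition 6.** *For each $n\ge2$ there is $C=C(n)$ with the following property. Fix $A\ge2$ and distinct squarefree $a_1,\dots,a_{n-1}\le A$. Consider all pairs $(a_n,x)$, with $a_n\notin\{a_1,\dots,a_{n-1}\}$ squarefree and $x\in\mathbb Z^n\setminus\{0\}$, such that*
$$|E|<H^{-2n},\qquad H\ge A .$$
*Their heights lie in a union of at most $C$ intervals $[Q,Q^C]$ with $Q\ge A$.*

*Proof.* We filter by powers of a polynomial, as in Corvaja and Zannier [5]. All implied constants depend only on $n$.

**Setup.** Associate to each pair the point $p=(x_1,\dots,x_{n-1},a_nx_n^2)\in\mathbb Z^n$, and call $p$ a *solution*. The height $H=H(p)$ is determined by $p$. Let
$$F(X,Z)=\Big(\sum_{i<n}\sqrt{a_i}\,X_i\Big)^2-Z .$$
Then $F(p)$ is the product of $E$ and the sum obtained by changing the sign of $x_n$. Hence
$$0<|F(p)|\le nH^{1-2n}.\tag{11}$$

For an integer $D\geq1$, let $\mathcal N$ be the set of $\nu\in\mathbb N^{n-1}$ with $|\nu|$ even and at most $2D$. As $D\to\infty$, the mean of $D-|\nu|/2$ over $\mathcal N$ is $(1/n+o(1))D$. Fix $D=D(n)\ge4n+1$ so that this mean is at least $D/(n+\frac14)$.

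Give each $X_i$ weight $1$ and give $Z$ weight $2$. Let $v(p)\in\mathbb Z^{\mathcal N}$ list the values at $p$ of the monomials $X^\nu Z^{D-|\nu|/2}$ for $\nu\in\mathcal N$. Then
$$(H/\sqrt A)^{2D}\le\|v(p)\|_\infty\le H^{2D}.$$
The polynomials $M_\nu=X^\nu F^{D-|\nu|/2}$ form another basis of the homogeneous polynomials of weight $2D$. We regard them as linear forms in $v(p)$.

**Claim.** *There is $C_1=C_1(n)\ge2$ with the following property. Let $\mathcal P$ be a finite nonempty set of solutions, let $B$ be their largest height, and let $W$ be the $\mathbb Q$-span of $v(\mathcal P)$. Then the vectors $v(p)\in W$ that come from solutions with $H(p)\ge B^{C_1}$ lie in at most $C_1$ proper subspaces of $W$.*

To prove the claim, we first choose coordinates on $W$ that are divisible by high powers of $F$. Consider the finite set
$$\mathcal U=\big\{\pm(x_1,\dots,x_{n-1})/\sqrt{F(p)}:\ p\in\mathcal P\big\}\subset\mathbb C^{n-1}.$$
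Let $\mathcal O\subset\mathbb N^{n-1}$ index the standard monomials of its vanishing ideal, for a degree-compatible monomial order. The set $\mathcal O$ is closed under decreasing coordinates. Its monomials of degree at most $2D$ form a basis of the polynomial functions of degree at most $2D$ on $\mathcal U$.

Since $\mathcal U=-\mathcal U$, the subset $\mathcal O'=\mathcal O\cap\mathcal N$ gives a basis of the even functions among these. If $u\in\mathcal U$ corresponds to $p\in\mathcal P$, then $M_\nu(p)=F(p)^Du^\nu$. So the $M_\nu$ with $\nu\in\mathcal O'$ form a basis of the linear forms on $W\otimes\mathbb C$. Put $N=|\mathcal O'|=\dim W$.

Let $o_j$ be the number of elements of $\mathcal O$ of degree $j$. Decreasing one coordinate gives
$$(j+1)o_{j+1}=\sum_{\substack{\nu\in\mathcal O\\|\nu|=j+1}}\sum_i\nu_i\ \le\sum_{\substack{\nu\in\mathcal O\\|\nu|=j}}\sum_i(\nu_i+1)=(j+n-1)\,o_j .$$
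Thus the proportion $o_j/\binom{j+n-2}{n-2}$ of monomials of degree $j$ that are standard is nonincreasing in $j$. Consequently the mean of $D-|\nu|/2$ over $\mathcal O'$ is at least its mean over $\mathcal N$.

For any solution with $H\ge n^4$, (11) gives $|F(p)|/H^2\le H^{-2n-3/4}$. Since $|x_i|\le H$, it follows that
$$\prod_{\nu\in\mathcal O'}|M_\nu(p)|\le H^{2DN-(2n+3/4)DN/(n+1/4)}=H^{-DN/(4n+1)}\le H^{-1}.\tag{12}$$

Choose a coordinate projection $\pi:W\to\mathbb Q^N$ that is an isomorphism. The space $W$ has a basis of integer vectors with entries at most $B^{2D}$ in absolute value. By Cramer's rule, the entries of $\pi^{-1}$ have height $B^{O(1)}$. As $A\le B$, the forms $L_\nu=M_\nu\circ\pi^{-1}$ also have coefficients of height $B^{O(1)}$. These coefficients lie in a real field of degree at most $2^{n-1}$.

Now let $p$ be a solution with $v(p)\in W$ and $H\ge n^4$, and put $y=\pi v(p)\in\mathbb Z^N$. Then
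$$B^{-O(1)}H^{2D}\le\|y\|_\infty\le H^{2D}.$$
By (12), $\prod_{\nu\in\mathcal O'}|L_\nu(y)|\le\|y\|_\infty^{-1/(2D)}$. The claim now follows from the quantitative subspace theorem.

**Counting scales.** Call a sequence of solutions a *chain* if $H(p_{j+1})\ge H(p_j)^{C_1}$ for all $j$. Let $\ell(N)$ be the supremum of the lengths of the chains whose vectors $v(p_j)$ span a space of dimension at most $N$. Then $\ell(0)=0$.

Along such a chain, the span of the initial segment grows at most $N$ times. Apply the claim to an initial segment ending where the span grows. The later terms, up to the next growth, split into at most $C_1$ chains that each span a space of dimension at most $N-1$. Hence
$$\ell(N)\le N\big(1+C_1\,\ell(N-1)\big).$$
Since $N\le|\mathcal N|$, all chains have length $O(1)$.

Finally, build a chain greedily, always taking a solution of least admissible height. The intervals $[H(p_j),H(p_j)^{C_1}]$ then cover the heights of all solutions. ∎

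**Proof of Theorem 4.** The case $n=1$ is trivial. For $n\ge2$, Proposition 6 shows that $|E|<H^{-2n}$ implies $H\le H_0$, where $H_0\ge1$ depends only on $a_1,\dots,a_{n-1}$. By (2), we may take $\gamma=(nH_0)^{-2^n}$. ∎

## 6. Proof of Theorem 1

It remains to show that few radicands can be exceptional at any one scale.

Call a set of $2^r$ positive integers an *$r$-cube* if their classes in $\mathbb Q_{>0}^\times$ modulo squares form a coset of a subgroup of order $2^r$. Dense sets of integers contain cubes. Results of this kind go back to Erdős [8], and we include a short proof.

**Lemma 7.** *For fixed $r$, the largest subset of $\{1,\dots,A\}$ that contains no $r$-cube has size $o(A)$.*

*Proof.* We prove the following statement by induction on $r$. Given $\delta>0$ and $y\ge1$, if $A$ is large enough, then every $X\subseteq\{1,\dots,A\}$ with $|X|\ge\delta A$ contains a set
$$\{u\,p_{1,\epsilon_1}\cdots p_{r,\epsilon_r}:\ \epsilon\in\{0,1\}^r\},$$
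where $u$ is a positive integer and the $p_{i,\epsilon}$ are $2r$ distinct primes greater than $y$. Such a set is an $r$-cube. The case $r=0$ is trivial.

For the inductive step, enlarge $y$ so that $y\ge4/\delta$. Choose $z$ with $\prod_{y<p\le z}(1-1/p)<\delta/4$. For large $A$, at least $3\delta A/4$ elements of $X$ have a prime factor in $(y,z]$.

For primes $p$ in this range, let $X_p=\{u:pu\in X\}\subseteq[1,A/y]$. Then
$$\sum_{p<p'}|X_p\cap X_{p'}|\ \ge\ \sum_p|X_p|-\Big|\bigcup_pX_p\Big|\ \ge\ \delta A/2 .$$
So some $X_p\cap X_{p'}$ has at least $\delta A/z^2$ elements. Apply the induction hypothesis to this set, with $\delta/z^2$ and $z$ in place of $\delta$ and $y$. Then adjoin the pair $p,p'$. ∎

If the last radicand runs through a cube, the other radicands can be eliminated. What remains lies in a field of small degree.

**Lemma 8.** *Let $k=2^r$ satisfy $3n/2\le k\le3n$, and let $\{b_1,\dots,b_k\}$ be an $r$-cube. Let $1\le s\le n$. Suppose that the sums*
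$$E_j=\sum_{i=1}^s\xi_{ji}\sqrt{a_i}+y_j\sqrt{b_j}\qquad(1\le j\le k)$$
*have integer coefficients with $y_j\ne0$, and have heights at most $Q$. Then $\max_j|E_j|\ge(3nQ)^{-9n/2}$.*

*Proof.* Put $\Lambda=(kQ)^{n/(k-n)}$. By Siegel's lemma, the $s$ equations $\sum_j\lambda_j\xi_{ji}=0$ have a nonzero integer solution with
$$\|\lambda\|_\infty\le(kQ)^{s/(k-s)}\le\Lambda.$$
The $b_j$ have distinct squarefree parts, so
$$\alpha=\sum_j\lambda_jE_j=\sum_j\lambda_jy_j\sqrt{b_j}$$
is a nonzero algebraic integer. Its conjugates have absolute value at most $k\Lambda Q$.

The number $\alpha^2$ lies in the field generated by the $\sqrt{b_ib_j}$. This field has degree $k$, because the $b_j$ form a cube. Taking the norm of $\alpha^2$ gives $|\alpha|\ge(k\Lambda Q)^{-(k-1)}$. Since $|\alpha|\le k\Lambda\max_j|E_j|$, we obtain
$$\max_j|E_j|\ge(k\Lambda Q)^{-k}=(kQ)^{-k^2/(k-n)}.$$
Finally, $k^2/(k-n)\le9n/2$ for $3n/2\le k\le3n$. ∎

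**Proof of Theorem 1.** Fix $r$ with $3n/2\le2^r\le3n$. Discard the tuples in which two radicands have the same squarefree part, and those in which some radicand is less than $\sqrt A$. This removes $O_n(A^{n-1/2})$ tuples.

Suppose that a remaining tuple admits $x\ne0$ with $|E|<H^{-5n}$. Let $m$ be the last index with $x_m\ne0$. Then $m\ge2$ and $H\ge\sqrt{a_m}\ge A^{1/4}$. Fix $m$ and $a_1,\dots,a_{m-1}$. It suffices to show that only $o(A)$ values of $a_m$ can occur, uniformly in the fixed radicands.

Pass to squarefree parts and apply Proposition 6 with $m$ in place of $n$. This is allowed because $|E|<H^{-2m}$. It shows that $H$ lies in $[A^{1/4},A]$ or in one of $O_n(1)$ intervals $[Q_0,Q_0^{C}]$ with $Q_0\ge A$. These intervals do not depend on $a_m$ or $x$. Cover all of them by $O_n(1)$ intervals
$$[Q^{10/11},Q],\qquad Q\ge A^{1/4}.$$

For one such interval, let $X_Q$ be the set of values $a_m\le A$ that admit a sum as above with height in this interval. If $A$ is large in terms of $n$, each of these sums satisfies
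$$|E|<Q^{-50n/11}<(3nQ)^{-9n/2},$$
because $50/11>9/2$. By Lemma 8, $X_Q$ contains no $r$-cube. By Lemma 7, $|X_Q|=o(A)$, with a bound that depends only on $n$ and $A$.

Summing over the $O_n(1)$ intervals, over $m$, and over the other radicands gives $o(A^n)$ exceptional tuples. The second inequality of the theorem follows from $H\le\sqrt A\,\|x\|_\infty$. ∎
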